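\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cD{\mathcal{D}}
\def\mm{\overline{\mathcal{M}}}
\def\hh{\overline{\mathfrak{H}}}
\def\CT{\operatorname{CT}}
\def\LL{\mathsf{L}}
\def\GG{\mathsf{G}}
\def\bb{\mathsf{b}}

\begin{document}

\title{Chebyshev polynomials and Hurwitz divisors in $\mm_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small Abstract: We give a closed formula for the class in $\mm_g$ of the divisor of curves having a pencil with any number of unspecified ramification points of prescribed orders. Such formulas were known for at most one point, and for two triple points. We decide when the divisor is non-zero and show that, with two or more non-simple points, it is then never a pull-back from the moduli space of pseudo-stable curves.}

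\section{Introduction}

Many of the known effective divisors on $\mm_g$ consist of curves that cover $\PP^1$ in an unexpected way. Faber and Pandharipande \cite{FP} proved, by a recursive argument, that all such Hurwitz loci have tautological classes. Writing these classes down is a different problem, which has been solved for a few families of divisors, one family at a time.

We consider the Hurwitz divisors with $n$ degrees of freedom introduced by Farkas \cite{Fa}. Fix integers $g\geq 3$, $n\geq 0$, $k_1,\ldots,k_n\geq 3$ and $d$ such that
\begin{equation}\label{num}
(k_1-2)+\cdots+(k_n-2)=2d-g-1.
\end{equation}
Let $\cH_{g:\,k_1,\ldots,k_n}\subset\cM_g$ be the locus of curves having a degree $d$ map to $\PP^1$ with multiplicities at least $k_1,\ldots,k_n$ at $n$ distinct points. We call such a map a \emph{pencil of type} $(k_1,\ldots,k_n)$ if these multiplicities are exact, the other ramification points are simple, and no two ramification points share a fibre. It then has $3g-1$ branch points, so the Hurwitz space of these pencils has dimension $3g-4$. The \emph{Hurwitz divisor} $\hh_{g:\,k_1,\ldots,k_n}$ is its push-forward to $\mm_g$. In other words, it is the sum of the divisorial components of the closure of $\cH_{g:\,k_1,\ldots,k_n}$, each weighted by the number of pencils of the given type on its general curve.

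The class of this divisor was found by Harris and Mumford \cite{HM} for $n=0$, by Harris \cite{H} and Diaz \cite{Di} for $n=1$, and by Farkas \cite{Fa} for $n=2$ and $k_1=k_2=3$. Since then, van der Geer and Kouvidakis \cite{GK} have treated the different condition that two simple ramification points lie in one fibre. Pencils with many moving ramification points on a \emph{general} curve have been counted in \cite{FMNP} and \cite{L}. Here we determine the class of the Hurwitz divisor for all $n$ and all $k_1,\ldots,k_n$.

The answer is written in terms of the Chebyshev polynomials
$$\chi_1=1,\qquad \chi_2=x,\qquad \chi_{k+1}=x\chi_k-\chi_{k-1},$$
and of the linear functional on polynomials in $x$ given by
$$\langle x^{2j}\rangle=\frac{1}{j+1}\binom{2j}{j},\qquad \langle x^{2j+1}\rangle=0.$$
Let $t_3,t_4,\ldots$ be variables, let a subscript $x$ denote differentiation, and set
\begin{gather*}
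W:=x+\sum_{k\geq 3}t_k\chi_k,\qquad Q:=(x^2-4)W_{xx}+xW_x,\qquad F:=W_x^2\,Q,\\
A:=-6Q^2+\tfrac{15}{2}\,xQQ_x+\tfrac12(x^2-4)\bigl(3QQ_{xx}-5Q_x^2\bigr),\\
T:=\sum_{e_1,e_2,e_3\geq 0}\binom{e_1+2}{2}\binom{e_2+2}{2}\binom{e_3+2}{2}\,t_{e_2+e_3+3}\ t_{e_1+e_3+3}\ \chi_{e_1+e_2+3}.
\end{gather*}

\begin{theorem}\label{main}
For all $g\geq 3$ and $k_1,\ldots,k_n\geq 3$ satisfying (\ref{num}), one has
$$\hh_{g:\,k_1,\ldots,k_n}\equiv a\,\lambda-\frac{a+(g-1)b-c}{12}\,\delta_0-b\sum_{i=1}^{[g/2]}i(g-i)\,\delta_i\in \mathrm{Pic}(\mm_g),$$
where $a$, $b$ and $c$ are the coefficients of the monomial $t_{k_1}\cdots t_{k_n}$ in
$$\Bigl\langle \frac{F^gA}{Q^3}\Bigr\rangle,\qquad \Bigl\langle\frac{(4-x^2)F^{g-2}F_x^2}{2Q}\Bigr\rangle\qquad\mbox{and}\qquad 4\,\langle F^{g-1}T\rangle$$
respectively.
\end{theorem}

Since $Q$ divides $F$, the three expressions in brackets are polynomials. An example with three triple points is
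$$\hh_{4:\,3,3,3}\equiv 59040\,\lambda-6484\,\delta_0-18960\,\delta_1-25280\,\delta_2.$$

The number $c$ has a geometric meaning. Let $R\subset\mm_g$ be the curve traced out by a pencil of plane cubic tails. It is collapsed by the contraction $\mm_g\rightarrow\mm_g^{\mathrm{ps}}$ to the space of pseudo-stable curves (cf. \cite{HH}), and $c=R\cdot\hh_{g:\,k_1,\ldots,k_n}$. Farkas discovered that $c\neq 0$ for two triple points, because the Fermat cubic has a pencil with only three ramification points. The polynomial $T$ enumerates all pencils in genus one with three ramification points, and it shows that his example is typical:

\begin{theorem}\label{nonzero}
The divisor $\hh_{g:\,k_1,\ldots,k_n}$ is non-zero if and only if $n\leq 3g-1$ and $k_i\leq d$ for all $i$. In this case $R\cdot\hh_{g:\,k_1,\ldots,k_n}$ is zero for $n\leq 1$ and strictly positive for $n\geq 2$. In particular, no non-zero Hurwitz divisor with $n\geq 2$ is a pull-back from $\mm_g^{\mathrm{ps}}$.
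\end{theorem}

The weights in the definition of the Hurwitz divisor equal $1$ in a large range:

\begin{theorem}\label{reduced}
Suppose that $n\leq g$, and that $g\geq 4$ or $d$ is prime. Then every component of the closure of $\cH_{g:\,k_1,\ldots,k_n}$ is a divisor, whose general curve has exactly one pencil of type $(k_1,\ldots,k_n)$. Hence Theorem \ref{main} gives the class of this closure with its reduced structure.
\end{theorem}

By (\ref{num}), the inequality $n\leq g$ is automatic when $d\leq g$. Some hypothesis is needed in genus $3$: squaring the degree $2$ functions whose zero and pole are Weierstrass points, one sees that $\hh_{3:\,4,4}$ contains the hyperelliptic locus at least $28$ times. We do not know whether weights larger than $1$ occur for $n>g\geq 4$.

The method gives more than Theorem \ref{main}. We compute the analogous divisors on $\mm_{g,m}$ (Theorem \ref{pointed}) and, on the open part $\cM_{g,m}$, the loci of every codimension up to $g$ (Theorem \ref{open}). Asymptotic slopes are obtained in Proposition \ref{slopes}.

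The idea of prescribing the Wronskian of a pencil instead of its ramification, and the multiplicities which then appear, are taken from Lian's work \cite{L} on a fixed elliptic curve. We sum over the ramification points with the exponential formula, as Ionel \cite{Io} and Pandharipande and Pixton \cite{PP} do for tautological relations. The boundary coefficients come from restrictions along gluing maps, as in \cite{EH} and \cite{Fa}. We work over $\mathbb C$, with moduli stacks and rational coefficients.

\section{Admissible coverings with prescribed ramification points}

We put $x=q+q^{-1}$ and $y=q-q^{-1}$, so that $y^2=x^2-4$ and $\chi_k=(q^k-q^{-k})/y$. Thus the $\chi_k$ are the irreducible characters of $SL_2$. If $\CT$ denotes the constant term of the Laurent expansion at $q=0$, then
\begin{equation}\label{bracket}
\langle U\rangle=-\frac12\CT(y^2U)=\frac{1}{2\pi}\int_{-2}^{2}U\sqrt{4-x^2}\,dx,
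\end{equation}
and the $\chi_k$ form an orthonormal basis of $\mathbb Q[x]$. We use the first equality to define $\langle U\rangle$ for every rational function $U$ of $q$.

Let $g\geq 0$ and $N\geq 3$, and let $\mathbf k=(k_1,\ldots,k_N)$ be positive integers. We denote by $\cH_g(\mathbf k)$ the stack of smooth curves $[C,p_1,\ldots,p_N]$ of genus $g$ with a map $f:C\rightarrow\PP^1$, taken up to $PGL_2$, such that $\mathrm{mult}_{p_i}(f)=k_i$, the points $f(p_i)$ are distinct, and $f$ has no other ramification. It is \'etale over $\cM_{0,N}$. Its compactification $\overline{\cH}_g(\mathbf k)$ by admissible coverings \cite{HM} maps to $\mm_{g,N}$. We write
$$Z_g(\chi_{k_1},\ldots,\chi_{k_N})\in A_{N-3}(\mm_{g,N})$$
for the push-forward of the fundamental class. We extend $Z_g$ multilinearly to all polynomials in $x$, and set $Z_g=0$ if $N<3$.

From now on $W=\sum_{k\geq 2}t_k\chi_k$ is a finite sum with indeterminate coefficients, and $Q,F,A,T$ are defined by the same formulas as before. For $2g-2+m>0$ and $0\leq j\leq 3g$ we define
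$$\Omega^j_g(U_1,\ldots,U_m):=\frac{1}{(3g-j)!}\,\rho_*Z_g(U_1,\ldots,U_m,\underbrace{W,\ldots,W}_{3g-j})\in A^j(\mm_{g,m}),$$
where $\rho$ forgets the last $3g-j$ points. Taking $m=0$ and $t_2=1$, the coefficient of $t_{k_1}\cdots t_{k_n}$ in $\Omega_g^1$ is $\hh_{g:\,k_1,\ldots,k_n}$. Adding a constant to $W$ does not change $\Omega^j_g$, because a forgotten point with $k_i=1$ moves freely on the curve.

\begin{proposition}\label{split}
Let $\xi:\mm_{i,I\cup\{*\}}\times\mm_{g-i,I^c\cup\{*\}}\rightarrow\mm_{g,m}$ be a gluing map. Then
$$\xi^*\Omega^j_g(U_1,\ldots,U_m)=\sum_{j'+j''=j}\ \sum_{k\geq 1}\Omega^{j'}_i\bigl((U_l)_{l\in I},\chi_k\bigr)\times\Omega^{j''}_{g-i}\bigl((U_l)_{l\in I^c},\chi_k\bigr).$$
\end{proposition}

\begin{proof}
It suffices to show, for every gluing map $\xi$ of this kind to $\mm_{g,N}$, that
\begin{equation}\label{splitZ}
\xi^*Z_g(\chi_{k_1},\ldots,\chi_{k_N})=\sum_kZ_i\bigl((\chi_{k_l})_{l\in I},\chi_k\bigr)\times Z_{g-i}\bigl((\chi_{k_l})_{l\in I^c},\chi_k\bigr).
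\end{equation}
Indeed, one then sums over the ways of distributing the forgotten points between the two sides.

The left side of (\ref{splitZ}) receives contributions only from boundary divisors of $\overline{\cH}_g(\mathbf k)$ whose image lies in the boundary of $\mm_{g,N}$ and has dimension $N-4$. Let $f:X\rightarrow P_1\cup P_2$ be a general point of such a divisor, with $N_1\geq 2$ markings on $P_1$ and $N_2\geq 2$ on $P_2$. A component of $X$ without markings is unramified away from the node of the target, so it is a rational tail of degree $1$. A component with $\nu\geq 1$ markings is branched over at most $\nu+1$ points. Together with its special points, it therefore depends on at most $\max(\nu-2,0)$ parameters.

For the image to have dimension $N-4$, the components over $P_1$ must provide $N_1-2$ parameters, and those over $P_2$ must provide $N_2-2$. Hence either all markings over $P_1$ lie on one component, or $N_1=2$ and they lie on two components. In the second case each component over $P_1$ is rational, with one node and at most one marking. The stable model of $X$ is then smooth, which is excluded. The same holds over $P_2$.

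The stable model is thus the union of the two marked components $X_1$ and $X_2$. To lie in the image of $\xi$, they must have the prescribed genera and markings and meet at a single node, of some ramification index $k$. All other nodes of $X$ are unramified. Conversely, two coverings in $\cH_i((k_l)_{l\in I},k)$ and $\cH_{g-i}((k_l)_{l\in I^c},k)$ determine a unique such admissible covering, with no extra automorphisms, by attaching tails of degree $1$.

By \cite{HM}, pp. 61--62, the deformations of $f$ are described by the moduli of the target and by smoothing parameters for the nodes of $X$. Each of these, raised to the ramification index of its node, equals the smoothing parameter of the target. So $\overline{\cH}_g(\mathbf k)$ is smooth at $f$, and the smoothing parameter of $X_1\cap X_2$ is a local coordinate. The divisor is therefore counted with multiplicity $1$, which proves (\ref{splitZ}).
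\end{proof}

\subsection{Elliptic curves with three ramification points}

\begin{proposition}\label{three}
Let $k_1+k_2+k_3=2d+3$ and $e_i:=d-k_i$. The degree of $Z_1(\chi_{k_1},\chi_{k_2},\chi_{k_3})$ is $\frac13\prod_i\binom{e_i+2}{2}$ if all $e_i\geq 0$, and zero otherwise. Consequently, on $\mm_{1,1}$,
$$\deg\Omega_1^1(U)=\frac16\,\langle TU\rangle.$$
\end{proposition}

\begin{proof}
We may assume that all $e_i\geq 0$, which forces all $k_i\geq 3$. The degree $\nu(e_1,e_2,e_3)$ is $1/d!$ times the number of transitive triples of cycles $\sigma_i\in\mathfrak S_d$ of lengths $k_i$ with $\sigma_1\sigma_2\sigma_3=1$. By transitivity no letter is fixed by two of the cycles. Since $e_1+e_2+e_3=d-3$, exactly three letters are moved by all of them. Conversely, these properties imply transitivity.

Let $\alpha$ be one of the $e_3$ letters fixed by $\sigma_3$ and put $\beta:=\sigma_2(\alpha)$, so that $\sigma_1(\beta)=\alpha$. Replacing $\sigma_1,\sigma_2$ by $\sigma_1\cdot(\alpha\,\beta)$ and $(\alpha\,\beta)\cdot\sigma_2$ deletes $\alpha$ from both cycles and preserves their product. We get a triple of type $(e_1,e_2,e_3-1)$ on the other $d-1$ letters. The operation is reversed by taking for $\beta$ any of the $e_3+2$ letters moved by the first two cycles of the smaller triple. Thus
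$$e_3\,\nu(e_1,e_2,e_3)=(e_3+2)\,\nu(e_1,e_2,e_3-1),$$
and likewise for the other indices. The initial value $\nu(0,0,0)=2/6$ corresponds to the Fermat cubic. The last assertion follows because $k_1=e_2+e_3+3$, and symmetrically for $k_2$ and $k_3$.
\end{proof}

\section{The classes of the Hurwitz loci on $\cM_{g,m}$}

Let $\pi:\mathcal C\rightarrow\cM_{g,m}$ be the universal curve, $\omega:=c_1(\omega_\pi)$ and $\kappa_i:=\pi_*(\omega^{i+1})$. Recall that $\kappa_1=12\lambda$.

We write $q=e^z$ and denote $d/dz$ by a prime. Thus $x'=y$, $y'=x$, $Q=W''$ and $F=(W')^2W''/y^2$. For functions $S$ and $U$ of $z$ we define a power series in $h$ by
$$\LL_S[U]:=\frac1y\ \mathbb E\Bigl[(yU)(z+\eta)\,\exp\Bigl(-\frac1h\sum_{i\geq 3}S^{(i)}(z)\frac{\eta^i}{i!}\Bigr)\Bigr].$$
Here one expands in $\eta$ and sets $\mathbb E[\eta^{2i}]=(2i-1)!!\,(h/S'')^i$ and $\mathbb E[\eta^{2i+1}]=0$. This is the series of Laplace's method: for strictly convex $S$, and $h\rightarrow 0^+$,
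\begin{equation}\label{laplace}
\int(yU)(\zeta)\,e^{-(S(\zeta)-S'(z)\zeta)/h}\,d\zeta\ \sim\ y\,e^{-(S-zS')/h}\sqrt{2\pi h/S''}\ \LL_S[U],
\end{equation}
the right side being evaluated at $z$. We write $\log\LL_S[1]=\sum_{i\geq 1}\gamma_ih^i$ and put
$$F_S:=\frac{(S')^2S''}{y^2},\qquad K_S:=\exp\Bigl(-\sum_{i\geq 1}\gamma_i\kappa_i\Bigr)\prod_{l=1}^m\frac{\LL_S[U_l]}{\LL_S[1]}\Big|_{h=\psi_l}.$$

\begin{theorem}\label{open}
Let $2g-2+m>0$ and $0\leq j\leq g$. Set $S:=W+s\log x$ and expand $F_S^gK_S$ in descending powers of $s$. Then the restriction of $\Omega_g^j(U_1,\ldots,U_m)$ to $\cM_{g,m}$ is the codimension $j$ part of the coefficient of $s^0$ in $\langle F_S^gK_S\rangle$. If $3j\leq g$, it is the codimension $j$ part of $\langle F^gK_W\rangle$.
\end{theorem}

\subsection{Pencils with a given Wronskian}
Let $X$ be the $r$-fold fibre product of $\mathcal C$ over $\cM_{g,m}$, and assume $N:=m+r\geq 3$. The universal curve over $X$, still denoted by $\pi$, has sections $p_1,\ldots,p_N$. We fix weights $w_i\geq 0$ with sum $w$ and put $\cR:=\sum w_ip_i$. For a complex $E$ let $c(E;u):=\sum c_i(E)u^{-i}$, and define
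$$\Xi(u,v):=\frac{c(R\pi_*\OO(\cR);u+v)}{c(R\pi_*L;u)\ c(R\pi_*L;v)},\qquad\mbox{where }\ c_1(L)=\frac{\cR-\omega}{2}.$$
The Grothendieck--Riemann--Roch formula gives this a meaning on $X$, whether or not the line bundle $L$ exists. We write $\Xi_{3g}$ for the part of codimension $3g$.

\begin{proposition}\label{wronskian}
If $w\geq 2g$, the class $Z_g(x^{w_1},\ldots,x^{w_N})$, restricted over $\cM_{g,m}$ and pushed forward to $X$, equals $4^g\,\langle x^{w-g}\,\Xi_{3g}(q,q^{-1})\rangle$.
\end{proposition}

\begin{proof}
If $w$ is odd, the first class vanishes by the Riemann--Hurwitz formula and the second by the substitution $q\mapsto -q$. So let $w=2d+2g-2$. Let $\mathcal G\rightarrow X$ be the relative space of pencils $V\subset H^0(C,L)$ of degree $d$, base points being allowed. Let $Y\subset\mathcal G$ be the locus where the Wronskian $\wedge^2V\rightarrow H^0(C,L^2\otimes\omega_C)$ vanishes along $\cR$, and hence has divisor $\cR$. Every component of $\mathcal G$ has dimension at least $\dim X+2d-g-2=N-3+w$, and $Y$ is cut out by $w$ equations.

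At a point of $Y$ the base points are among the $p_i$. Removing them gives a covering $f$ unramified outside the $p_i$. The number $N'$ of distinct values $f(p_i)$ is at least $3$, since $2g-2+m>0$, and such data depend on at most $N'-3$ parameters. So $Y$ has pure dimension $N-3$, and the $f(p_i)$ are distinct at its generic points.

We next find the multiplicities of $Y$ (cf. \cite{L}, Section 3). Near a generic point, taking jets of large order $M$ at the $p_i$ gives a map from $\mathcal G$ to a product of Grassmannians $G(2,\mathbb C[\zeta]/\zeta^M)$. Then $Y$ is the preimage of $\prod Y_i$, where $Y_i$ is defined by the vanishing of the first $w_i$ Taylor coefficients of the Wronskian. These are $w_i$ linear equations in the Pl\"ucker coordinates. Their zero set is the union of the Schubert varieties of codimension $w_i$, which correspond to the vanishing sequences $(\beta,\beta+k)$ with $2\beta+k-1=w_i$. So $[Y_i]$ is the $w_i$-th power of the hyperplane class. Pieri's rule is the relation $x\chi_k=\chi_{k-1}+\chi_{k+1}$, so the Schubert variety just described has multiplicity $\langle x^{w_i}\chi_k\rangle$ in $Y_i$.

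Removing base points identifies the preimage of a product of these Schubert cells locally with $\cH_g(\mathbf k)$, which is smooth of dimension $N-3$. By the bound on $\dim\mathcal G$, it follows that $\mathcal G$ is smooth there and that the jet map is transverse to the product of cells. The $Y_i$ are invariant under the Borel group, which is transitive on each cell, so the multiplicities are preserved under pull-back. Since $x^{w_i}=\sum_k\langle x^{w_i}\chi_k\rangle\chi_k$, the class in the statement is the push-forward of $[Y]$.

To compute it, let $X'\rightarrow X$ be the stack of line bundles $L$ with an isomorphism $L^2\otimes\omega_\pi\cong\OO(\cR)$. It is proper and \'etale of degree $2^{2g-1}$. On $X'$ we represent $R\pi_*L$ by a complex of vector bundles $E_0\rightarrow E_1$. Let $V$ be the tautological subbundle on $G(2,E_0)$. The pencils form the zero scheme of $V\rightarrow E_1$, and on it the Wronskian gives a map
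$$\wedge^2V\longrightarrow\pi_*\OO(\cR)/\OO.$$
The target is a vector bundle of rank $w-g$, since $w\geq 2g$. The zero scheme of this map is a $\mu_2$-gerbe over $Y$. It has the expected dimension, so its class is the product of the two top Chern classes.

If $u,v$ are the Chern roots of $V^\vee$, the push-forward to $X'$ of a symmetric polynomial $\phi(u,v)$ is the coefficient of $u^{-1}v^{-1}$ in
$$-\frac{(u-v)^2\,\phi(u,v)}{2\,(uv)^{\mathrm{rk}\,E_0}\,c(E_0;u)\,c(E_0;v)}.$$
Hence the push-forward of $[Y]$ to $X$ is the coefficient of $u^{-1}v^{-1}$ in
$$-2^{2g-1}(u-v)^2(u+v)^{w-g}(uv)^{g-d-1}\,\Xi(u,v).$$
The terms of degree $-2$ in $u,v$ are those coming from $\Xi_{3g}$. Setting $u=q$ and $v=q^{-1}$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{open}}
Both sides are multilinear in the $U_l$ and independent of the constant term of $W$. We may therefore take $U_l=x^{w_l}$ and $W=\sum_{i\geq 1}\tau_ix^i$. We put
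$$S_0:=s\log x,\qquad u:=sq/x,\qquad v:=sq^{-1}/x.$$
Then $u+v=s$, $S_0'=u-v$ and $F_{S_0}=4s^3/x^4$. As $\Xi_{3g}$ is homogeneous of degree $-3g$ in $u,v$, the class in Proposition \ref{wronskian} is the coefficient of $s^0$ in $\langle F_{S_0}^g\,x^w\,\Xi(u,v)\rangle$. For $j\leq g$ there are $r=3g-j\geq 2g$ forgotten points, each of positive weight, so the proposition applies. Thus $\Omega_g^j$ is the codimension $j$ part of the coefficient of $s^0$ in $\langle F_{S_0}^g\,\Sigma\rangle$, where
$$\Sigma:=\sum_{r\geq 0}\frac1{r!}\sum_{w_{m+1},\ldots,w_{m+r}}\tau_{w_{m+1}}\cdots\tau_{w_{m+r}}\ x^w\,\rho_*\Xi(u,v)$$
and $\rho$ now denotes the projection $X\rightarrow\cM_{g,m}$. We evaluate this in three steps.

\medskip
\noindent{\bf (1) The exponential formula.} With $B_i$ the Bernoulli polynomials, set
\begin{gather*}
\theta(u,\alpha):=\sum_{i\geq 1}\frac{(-1)^{i+1}B_{i+1}(\alpha)}{i(i+1)}\Bigl(\frac hu\Bigr)^i,\\
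\log G(w):=\theta\Bigl(u,-\frac{w+1}2\Bigr)+\theta\Bigl(v,-\frac{w+1}2\Bigr)-\theta(s,-w).
\end{gather*}
For a line bundle $M$, Grothendieck--Riemann--Roch says that $\log c(R\pi_*M;u)$ is the push-forward of the series $h\,\theta(u,c_1(M)/h)$ at $h=\omega$. Therefore $\log\Xi=\pi_*\Phi(\cR,\omega)$, where $\Phi$ is the power series in two variables determined by
$$\Phi(-wh,h)=-h\log G(w).$$

Using $p_i^2=-\omega p_i$, we write $\Phi(\cR,\omega)=\sum_I\phi_I(\omega)\prod_{i\in I}p_i$. Here $I$ runs over the subsets of $\{1,\ldots,N\}$, and $\phi_I$ depends only on the weights in $I$. For $I\neq\emptyset$, let $D_I$ be the class of the locus in $X$ where the points of $I$ coincide, and let $\omega_I$ be the cotangent class at the common point. The substitution $p_i\mapsto -h$, $\omega\mapsto h$ respects the relation $p_i^2=-\omega p_i$. Hence
$$\log\Xi=\pi_*\Phi(0,\omega)+\sum_{I\neq\emptyset}\phi_I(\omega_I)D_I,\qquad\log\frac{G(w)}{G(0)}=\sum_{I\neq\emptyset}\phi_I(h)(-h)^{|I|-1}.$$
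When $I$ and $J$ meet, $D_ID_J=(-\omega_{I\cup J})^{|I\cap J|-1}D_{I\cup J}$, and the monomials $(-h)^{|I|-1}$ obey the same rule. Exponentiating, we find power series $\epsilon_I$, depending only on the weights in $I$, such that
$$x^w\,\Xi=e^{\pi_*\Phi(0,\omega)}\sum\prod_I\epsilon_I(\omega_I)D_I,\qquad x^wG(w)=G(0)\sum\prod_I\epsilon_I(h)(-h)^{|I|-1}.$$
Both sums run over the partitions of $\{1,\ldots,N\}$ into blocks $I$.

Under $\rho_*$, a block containing none of the $m$ marked points gives $\pi_*\epsilon_I(\omega)$. A block containing only the $l$-th marked point gives $\epsilon_I(\psi_l)$, and a block containing two of them gives zero. Let $E(h)$ be the exponential generating series in $\tau$ of the $\epsilon_I$ for blocks of the first kind, and $E_l(h)$ that for blocks of the second kind. Then
$$\Sigma=\exp\pi_*\bigl(\Phi(0,\omega)+E(\omega)\bigr)\prod_lE_l(\psi_l).$$
Now put
$$\GG_e:=\sum_{r\geq 0}\frac{(-h)^{-r}}{r!}\sum_{i_1,\ldots,i_r}\tau_{i_1}\cdots\tau_{i_r}\,x^{e+i_1+\cdots+i_r}\,G(e+i_1+\cdots+i_r).$$
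The second partition sum gives $\GG_0=G(0)\exp(-E/h)$ and $\GG_{w_l}=\GG_0E_l$. Hence
\begin{equation}\label{wick}
\Sigma=\exp\pi_*\bigl((-h\log\GG_0)|_{h=\omega}\bigr)\ \prod_{l=1}^m\frac{\GG_{w_l}}{\GG_0}\Big|_{h=\psi_l}.
\end{equation}

\medskip
\noindent{\bf (2) Laplace's method.} The identities in this step concern series whose coefficients are rational in $q$ and $s$, so we may check them for real $z,s>0$. An integration by parts and Euler's beta integral give, for small $h>0$,
$$\int_{\mathbb R}(yx^w)(\zeta)\,e^{-(S_0(\zeta)-(u-v)\zeta)/h}\,d\zeta=\frac{u-v}{2h}\cdot\frac{\Gamma\bigl(\frac uh-\frac{w+1}2\bigr)\,\Gamma\bigl(\frac vh-\frac{w+1}2\bigr)}{\Gamma\bigl(\frac sh-w\bigr)}.$$
By Stirling's formula, $\Gamma(u/h+\alpha)$ divided by its leading term has the expansion $\exp\theta(u,\alpha)$. Comparing with (\ref{laplace}), we get $\LL_{S_0}[x^w]=x^wG(w)$. By linearity,
$$\GG_e=\LL_{S_0}\bigl[x^e\exp(-W/h)\bigr].$$

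Let $\tilde z=z+O(\tau)$ be the solution of $S'(\tilde z)=S_0'(z)$, and let a tilde denote evaluation at $\tilde z$. Consider the integral of $(yx^e)(\zeta)\exp(-(S(\zeta)-S_0'(z)\zeta)/h)$ over a small fixed interval around $z$. We can first expand it in $\tau$ and then apply (\ref{laplace}) at $z$. We can also apply (\ref{laplace}) at $\tilde z$ first, since that expansion is uniform for small $\tau$ and may be differentiated in $\tau$. Equating the results gives
$$\GG_e=\exp(-\Theta/h)\ \frac{\tilde y}{y}\,\Bigl(\frac{S_0''}{\widetilde{S''}}\Bigr)^{1/2}\ \LL_S[x^e](\tilde z),$$
with $\Theta$ independent of $h$ and $e$. We insert this in (\ref{wick}). Since $\pi_*1=0$ and $\pi_*\omega=2g-2$, we obtain
$$\Sigma=\Bigl(\frac{y^2\,\widetilde{S''}}{\tilde y^2\,S_0''}\Bigr)^{g-1}K_S(\tilde z).$$

\medskip
\noindent{\bf (3) A change of variable.} We have $S_0'=\widetilde{S'}$ and $S_0''=\widetilde{S''}\,\tilde z'$. Therefore
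$$y^2F_{S_0}^g\,\Sigma=(S_0')^{2g}S_0''\,\bigl(\widetilde{S''}/\tilde y^2\bigr)^{g-1}K_S(\tilde z)=H(\tilde z)\,\tilde z',\qquad\mbox{where }H:=y^2F_S^gK_S.$$
The difference $H(\tilde z)\tilde z'-H(z)$ is the derivative of $\sum_{i\geq 1}H^{(i-1)}(z)(\tilde z-z)^i/i!$. The latter is a power series in $\tau$ with coefficients rational in $q$, so the difference has constant term zero. Thus $\langle F_{S_0}^g\Sigma\rangle=\langle F_S^gK_S\rangle$. Since $S''=W''+4s/x^2$, expanding in $\tau$ is the same as expanding in $1/s$. This proves the first assertion.

The coefficient of $h^i$ in $\LL_S[U]$ contains $S''$ in the denominator to a power at most $3i$. For $3j\leq g$, the codimension $j$ part of $F_S^gK_S$ is therefore a polynomial in $s$, and we may set $s=0$. \hfill$\Box$

\subsection{Codimension zero and one}
For polynomials $U$ and $V$ we put
$$\cD U:=\frac{1}{2y^2}\Bigl(\frac{y^2U'}{Q}\Bigr)',\qquad\bb(U,V):=\Bigl\langle\frac{(4-x^2)\,U_xV_x}{2Q}\Bigr\rangle.$$
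Integration by parts in (\ref{bracket}) shows that $\langle V\,\cD U\rangle=\bb(U,V)$. Given $U_1,\ldots,U_m$, we write $U_I:=\prod_{l\in I}U_l$ and $U:=U_1\cdots U_m$.

\begin{proposition}\label{low}
For $2g-2+m>0$ one has $\Omega_g^0(U_1,\ldots,U_m)=\langle F^gU\rangle$. For $g\geq 2$ one has on $\cM_{g,m}$
$$\Omega_g^1(U_1,\ldots,U_m)=\Bigl\langle\frac{F^gAU}{Q^3}\Bigr\rangle\lambda+\sum_{l=1}^m\bb\bigl(U_l,F^gU_{\{l\}^c}\bigr)\,\psi_l,$$
where the first term is omitted if $g=2$.
\end{proposition}

\begin{proof}
The first claim is the case $j=0$ of Theorem \ref{open}. From the definition of $\LL_S$,
\begin{gather*}
\gamma_1=\frac1{2S''}-\frac{xS'''}{2y(S'')^2}-\frac{S''''}{8(S'')^2}+\frac{5(S''')^2}{24(S'')^3},\\
\frac{\LL_S[U_l]}{\LL_S[1]}=U_l+\frac{h}{2y^2}\Bigl(\frac{y^2U_l'}{S''}\Bigr)'+O(h^2).
\end{gather*}
For $S=W$ we have $S''=Q$, $S'''=yQ_x$ and $S''''=y^2Q_{xx}+xQ_x$, so $-12\gamma_1=A/Q^3$. This settles $g\geq 3$. For $g=2$ we have $\kappa_1=0$, and the coefficient of $\psi_l$ in $F_S^2K_S$ is still a polynomial in $s$. So we may again set $s=0$.
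\end{proof}

\begin{remark}
We can test Theorem \ref{open} in codimension $2$. For $W=x$ one finds $\gamma_1=(x^2-10)/(12x^3)$ and $\gamma_2=(5-x^2)/x^6$. The trigonal locus in $\cM_6$ thus has class $\frac{41}{144}\kappa_1^2-4\kappa_2$, in agreement with \cite{T}.
\end{remark}

\section{The class of the divisor $\hh_{g:\,k_1,\ldots,k_n}$}

For $g\geq 3$, the classes $\lambda$, $\psi_l$, $\delta_0$ and $\delta_{i:I}=\delta_{g-i:I^c}$ form a basis of $\mathrm{Pic}(\mm_{g,m})$. For $g=2$ the only relation among them expresses $\lambda$ in terms of boundary classes (cf. \cite{AC2}, Theorem 2.2). We prove Theorem \ref{main} in a pointed form, in which the choice $U_l=\chi_k$ prescribes multiplicity $k$ at the $l$-th marked point.

\begin{theorem}\label{pointed}
For $g\geq 3$ and $m\geq 0$, the class $\Omega^1_g(U_1,\ldots,U_m)\in\mathrm{Pic}(\mm_{g,m})$ equals
$$a\,\lambda+\sum_{l=1}^m\bb\bigl(U_l,F^gU_{\{l\}^c}\bigr)\psi_l-b_0\,\delta_0-\sum_{i,I}\bb\bigl(F^iU_I,F^{g-i}U_{I^c}\bigr)\delta_{i:I}.$$
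Here each boundary class is taken once, $a=\langle F^gAU/Q^3\rangle$, and
$$12b_0=a+\bb(F,F^{g-1}U)-4\langle F^{g-1}TU\rangle.$$
\end{theorem}

\begin{proof}
The coefficients of $\lambda$ and $\psi_l$ are given by Proposition \ref{low}. Let $-b_0$ and $-b_{i:I}$ be those of $\delta_0$ and $\delta_{i:I}$. Let $\iota:\mm_{i,I\cup\{*\}}\rightarrow\mm_{g,m}$ attach at $*$ a fixed smooth curve of genus $g-i$ carrying the markings $I^c$. By Propositions \ref{split} and \ref{low} and the orthonormality of the $\chi_k$,
\begin{equation}\label{restrict}
\iota^*\Omega_g^1(U_1,\ldots,U_m)=\Omega_i^1\bigl((U_l)_{l\in I},\,F^{g-i}U_{I^c}\bigr).
\end{equation}

As $g\geq 3$, every separating boundary class can be written as $\delta_{i:I}$ with $i\geq 2$. On $\cM_{i,I\cup\{*\}}$ this class pulls back to $-\psi_*$, and the other boundary classes pull back to zero. So $b_{i:I}$ is the coefficient of $\psi_*$ in (\ref{restrict}). By Proposition \ref{low} it equals $\bb(F^{g-i}U_{I^c},F^iU_I)$.

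Finally take $i=1$ and $I=\emptyset$. The classes $\lambda$, $\delta_0$ and $\delta_{1:\emptyset}$ have degrees $\frac1{24}$, $\frac12$ and $-\frac1{24}$ on $\mm_{1,1}$, and the remaining basis elements have degree zero. By (\ref{restrict}) and Proposition \ref{three}, we get $a-12b_0+b_{1:\emptyset}=4\langle F^{g-1}TU\rangle$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.} Take $m=0$ and $t_2=1$, and note that
$$\bb(F^i,F^{g-i})=i(g-i)\Bigl\langle\frac{(4-x^2)F^{g-2}F_x^2}{2Q}\Bigr\rangle.$$
Now extract the coefficient of $t_{k_1}\cdots t_{k_n}$. \hfill$\Box$

\begin{remark}
When all $k_i$ equal $3$, put $t=t_3$. Then
\begin{gather*}
Q=x+4t(x^2-2),\qquad F=(1+2tx)^2Q,\qquad T=t^2(x^2-1),\\
A=10-x^2+t(14x^3+148x)+t^2(32x^4+256x^2).
\end{gather*}
For $(g,n)=(3,0)$ we get the hyperelliptic class $9\lambda-\delta_0-3\delta_1$. For $(g,n)=(4,1)$ we get Diaz's class $264\lambda-30\delta_0-96\delta_1-128\delta_2$. For $n=2$ and $g=3,5$ we get
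$$2912\lambda-311\delta_0-824\delta_1\quad\mbox{and}\quad 10948\lambda-1260\delta_0-4184\delta_1-6276\delta_2.$$
These agree with \cite{Fa}, Theorem 1.1, in whose arXiv version the term $1885$ should be read as $1885d$. With $m=1$, $W=x$ and $U_1=\chi_g$, Theorem \ref{pointed} gives Cukierman's formula \cite{Cu} for the Weierstrass divisor.
\end{remark}

\section{The geometry of the Hurwitz divisors}

\subsection{Elliptic tails}
We first determine which $\chi_\ell$ occur in $F$. Integrating by parts,
\begin{equation}\label{lian}
\langle F\chi_\ell\rangle=\frac16\CT\bigl((W')^3\chi_\ell'\bigr)=\frac13\bigl\langle(4-x^2)\,W_x^3\,(\chi_\ell)_x\bigr\rangle.
\end{equation}
The middle expression is Lian's count \cite{L} of pencils on a general elliptic curve. The polynomials $C_r:=(\chi_{r+2})_x$ are the Gegenbauer polynomials $C_r^{(2)}(x/2)$, which are orthogonal for the weight $(4-x^2)^{3/2}$. By Dougall's formula (\cite{AAR}, Theorem 6.8.2), the product $C_rC_{r'}$ is a combination of $C_{|r-r'|},C_{|r-r'|+2},\ldots,C_{r+r'}$ with strictly positive coefficients.

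Consider the coefficient in $F$ of a monomial $t_kt_{k'}t_{k''}$ with $k\geq k'\geq k''\geq 2$. By (\ref{lian}) it has degree $\beta=k+k'+k''-5$, and it is a combination with strictly positive coefficients of those $\chi_{e+1}$ for which
\begin{equation}\label{range}
e\equiv\beta\bmod 2\qquad\mbox{and}\qquad\max(1,\,2k-2-\beta)\leq e\leq\beta.
\end{equation}
By inspection, the same is true of the coefficient of $t_kt_{k'}$ in $T$ for $k\geq k'\geq 3$, with $\beta=k+k'-4$.

\medskip
\noindent\emph{Proof of Theorem \ref{nonzero}.} The conditions $n\leq 3g-1$ and $k_i\leq d$ are necessary for a pencil of the given type to exist. Assume that they hold. Recall that $R$ has degrees $1$, $12$ and $-1$ on $\lambda$, $\delta_0$ and $\delta_1$, and degree $0$ on the other $\delta_i$. So $R\cdot\hh_{g:\,k_1,\ldots,k_n}=c$.

Let $n\geq 2$. Complete $k_1,\ldots,k_n$ by $2$'s to a list of length $3g-1$, and divide the list into the pair $k_1,k_2$ and $g-1$ triples. The corresponding coefficients of $T$ and $F$ have degrees $\beta_1,\ldots,\beta_g\geq 1$, and $\sum\beta_i=2d-2$ by (\ref{num}). Put $e_i:=\min(\beta_i,\,2d-2-\beta_i)$. Since all $k_j\leq d$, each $e_i$ lies in the range (\ref{range}). At most one $e_i$ differs from $\beta_i$, and it is then the sum of the others. So the $e_i$ have even sum, and none exceeds the sum of the others. By the Clebsch--Gordan rule, $\langle\chi_{e_1+1}\cdots\chi_{e_g+1}\rangle>0$. All contributions to $\langle F^{g-1}T\rangle$ are non-negative, hence $c>0$.

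Let $n\leq 1$. Then $c=0$, because $T$ is quadratic in $t_3,t_4,\ldots$. If $n=0$, then $g$ is odd and $b=\frac12\langle(4-x^2)x^{g-3}\rangle>0$. If $n=1$, then $g=2d+1-k_1\geq 4$. To see that pencils of type $(k_1)$ exist, write a $k_1$-cycle as a product of $k_1-1$ transpositions. Then insert $d-k_1+g$ pairs of equal transpositions so as to get a transitive group. The divisor is now non-zero by Theorem \ref{reduced}, which we prove next. \hfill$\Box$

\subsection{Uniqueness of the pencil}
We adapt the normal sheaf argument of Arbarello and Cornalba \cite{AC1}.

\medskip
\noindent\emph{Proof of Theorem \ref{reduced}.} We first show that a pencil $f$ of type $(k_1,\ldots,k_n)$ is indecomposable. This is clear if $d$ is prime. Suppose that $f=\alpha\circ\beta$, with $\deg\alpha\geq 2$ and $e:=\deg\beta\geq 2$. A fibre of $f$ contains at most one ramification point. So $\beta$ is totally ramified over each ramification point of $\alpha$, and there are at least two of these. It follows that all $3g-1$ ramification points of $f$ are ramification points of $\beta$, and
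$$2g-2\geq-2e+2(e-1)+(3g-3).$$
This forces $g\leq 3$.

Suppose now that the general member $[C,f_1]$ of some component of the Hurwitz space has a second pencil $f_2$ of the same type. By indecomposability, $(f_1,f_2):C\rightarrow\PP^1\times\PP^1$ is birational onto its image. Letting $PGL_2\times PGL_2$ act, we obtain an irreducible family of such image curves of dimension at least $(3g-4)+6$. We work at a general point of this family. There the curves can be normalized simultaneously, and the ramification points of $f_1$ and $f_2$ form sections, any two of which are equal or disjoint.

A tangent vector to the family gives first order variations $\dot f_1,\dot f_2$ in local coordinates, and hence a global section
$$\nu:=\dot f_1\,df_2-\dot f_2\,df_1\in H^0\bigl(C,\ \omega_C\otimes f_1^*T_{\PP^1}\otimes f_2^*T_{\PP^1}\bigr).$$
This section is the normal displacement of the image curve, so it vanishes only for the zero vector.

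We impose the $2n$ linear conditions that the non-simple branch points of $f_1$ and $f_2$ stay fixed to first order. Let $p$ be a point of multiplicity $k\geq 3$ for $f_1$, and use a coordinate centred on the corresponding section. Then $\dot f_1$ vanishes at $p$ to order at least $k$, and $df_1$ to order $k-1$. So $\nu$ vanishes to order at least $k-1$. The same holds for $f_2$. If $p$ is non-simple for both maps, with multiplicities $k$ and $k'$, then $\nu$ vanishes to order at least $k+k'-1$.

We have thus found at least $3g+2-2n$ independent sections of a line bundle of degree
$$2g-2+4d-2\sum_{i=1}^n(k_i-1)=4g-2n.$$
For $n\leq g$ this bundle is non-special and has only $3g+1-2n$ sections, a contradiction.

Therefore the components of the Hurwitz space map birationally onto distinct divisors. Finally, every covering in the definition of $\cH_{g:\,k_1,\ldots,k_n}$ is a limit of pencils of type $(k_1,\ldots,k_n)$, as one sees by perturbing it in a disc around each ramification point. So the closure of this locus has no other components. \hfill$\Box$

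\subsection{Slopes}
Let $-b_0$ be the coefficient of $\delta_0$ in Theorem \ref{main}. We compute the ratio $a/b_0$ for large $g$ at both ends of the range of $n$. The second case below concerns coverings of degree $2g$ with only triple ramification. It is the divisorial counterpart of the coverings of degree $2g+1$ counted in \cite{FMNP}.

\begin{proposition}\label{slopes}
(1) For fixed $k_1,\ldots,k_n$ and $g\rightarrow\infty$,
$$\frac a{b_0}=6+\frac{12+2\sum_i(k_i^2-4)}{g}+O(g^{-2}).$$
(2) For $n=3g-1$ and $k_1=\cdots=k_n=3$, the ratio $a/b_0$ tends to $384/43$.
\end{proposition}

\begin{proof}
The generating functions of $a$ and $b_0$ are $\langle F^g\alpha\rangle$ and $\langle F^g\beta\rangle$, where $\alpha:=A/Q^3$ and $12\beta:=\alpha+(\cD F-4T)/F$ do not depend on $g$. At $x=2$, with $\mu:=W_{xx}/W_x$, one has
\begin{equation}\label{edge}
Q\alpha=45\mu+\tfrac32,\qquad Q\,\cD F/F=15\mu+\tfrac32.
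\end{equation}

(1) At $t_3=t_4=\cdots=0$ we have $F=x$, $\beta=x^{-3}$ and $\alpha-6\beta=(4-x^2)\beta$. If moreover $x=2$, then the expansion $\chi_k=\sum_j\binom{k+j}{2j+1}(x-2)^j$ and (\ref{edge}) give
$$\partial_{t_k}\log F=3\binom{k+1}{3},\qquad\partial_{t_k}(\alpha-6\beta)=2(k^2-4)\,\beta\ \partial_{t_k}\log F.$$
Apply $\partial_{t_{k_1}}\cdots\partial_{t_{k_n}}$ at $t=0$ to $F^g\beta$ and to $F^g(\alpha-6\beta)$. Each result is $x^g$ times a polynomial in $g$ whose coefficients are Laurent polynomials in $x$. Both are even functions of $x$. Near $x=2$, the second divided by the first equals
$$(4-x^2)+\frac2g\sum_i(k_i^2-4)+O\Bigl(\frac{4-x^2}{g}+\frac1{g^2}\Bigr).$$
For the weight $|x|^g\sqrt{4-x^2}$ on $[-2,2]$, the mean of $4-x^2$ is $12/(g+4)$ and the mean of its square is $O(g^{-2})$. The claim follows from (\ref{bracket}).

(2) By homogeneity we may take $W=\chi_3$, so that $F=16x^2(x^2-2)$ and $T=x^2-1$. Then $F^3\alpha$ and $F^3\beta$ are even polynomials, and $|F|$ attains its maximum on $[-2,2]$ only at $\pm2$. By (\ref{bracket}) the limit is $\alpha(2)/\beta(2)$. At $x=2$ we have $\mu=\frac12$ and $4QT/F=\frac34$. So the limit is $12\cdot 24/(24+9-\frac34)=384/43$.
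\end{proof}

\end{document}
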